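\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\Sf}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\bh}{\mathcal B(\HH)}
\newcommand{\sop}{\mathfrak S(\HH)}
\newcommand{\sopd}{\mathfrak S'(\HH)}
\newcommand{\Rl}{\mathbb R}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Elementary proofs for Schwartz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give short, self-contained proofs of the three theorems of Keyl, Kiukas and Werner on Schwartz operators. The range theorem follows by iterating the Cauchy--Schwarz inequality, with no use of bases, Hilbert--Schmidt norms or interpolation. Uniqueness in the operator moment problem reduces to the fact that an exponentially decaying function with vanishing moments is zero; purifications and analytic vectors are not needed. Finally we derive the regularity theorem from the range theorem, in a form which involves a single operator.
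\end{abstract}

\section{Introduction}

A Schwartz operator is a bounded operator on $L^2(\Rl^N)$ which stays bounded when it is multiplied on both sides by polynomials in position and momentum. Keyl, Kiukas and Werner \cite{KKW} developed the theory of this class as a quantum counterpart of the theory of test functions. Three of their results are stated as theorems: the range theorem, the uniqueness theorem for the moment problem, and the regularity theorem for distributions (Thms.~3.12, 4.4 and 5.16 of \cite{KKW}). Our main purpose is to simplify the proofs of the first two. The third is included as an application. No result of \cite{KKW} is used.

The range theorem says that $T$ is a Schwartz operator exactly when $T$ and $T^*$ take values in the Schwartz functions. The proof in \cite{KKW} identifies Schwartz operators with their kernels and number basis matrices, compares several families of seminorms, and then estimates a double series. Van Dijk, Neeb, Salmasian and Zellner \cite{DNSZ} extended the theorem to Lie group representations. Their general proof uses an interpolation theorem for selfadjoint operators, and their second proof, for trace class representations, uses the Dixmier--Malliavin theorem. In Sect.~\ref{sec:range} we need only the closed graph theorem and a regrouping of the factors in a product. The iteration that finishes the argument is an old device from the theory of symmetrizable operators \cite{Reid,Lax}. For bounded factors the resulting inequality is well known, see \cite{BD}.

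The uniqueness theorem says that a positive analytic Schwartz operator is determined by the numbers $\tr(Q^\alpha P^\beta T)$. Some hypothesis like analyticity is needed, see e.g.\ \cite{Ma}. The proof in \cite{KKW} shows that $\sqrt T$ is a Schwartz operator, constructs minimal purifications, applies Nelson's theory of analytic vectors, and concludes by irreducibility of the Weyl operators. Another natural route is the Cram\'er--Wold device: one expands the powers of each quadrature in ordered monomials, applies a classical determinacy theorem to its spectral measure, and inverts the Weyl transform. In Sect.~\ref{sec:moments} we avoid both routes. The given numbers are already the ordinary moments of one function, the Kirkwood--Dirac distribution of $T$ \cite{Kirkwood,Dirac}, and the Cauchy--Schwarz inequality shows that this function decays exponentially.

In Sect.~\ref{sec:distr} we prove the regularity theorem. From \cite{KKW} we take the idea of commuting polynomials through the test operator. We combine it with the classical method of smoothing a distribution by the inverse of a differential operator.

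\section{Preliminaries and notations}

Let $\HH=L^2(\Rl^N)$, with scalar product linear in the second argument, and let $\Sf\subset\HH$ be the space of Schwartz functions. We write $(R_1,\dots,R_{2N})=(Q_1,\dots,Q_N,P_1,\dots,P_N)$ for the position and momentum operators, and $R^w=R_{w_1}\cdots R_{w_n}$ for a word $w$ of length $|w|=n$. The linear span $\PP$ of the $R^w$ is an algebra of operators on $\Sf$. Each $A\in\PP$ has a formal adjoint $A^\dagger\in\PP$, with $\langle A^\dagger\psi|\varphi\rangle=\langle\psi|A\varphi\rangle$ for $\psi,\varphi\in\Sf$. By the commutation relations, $\PP$ is spanned by the monomials $Q^\alpha P^\beta$, and also by their adjoints.

We use two textbook facts about Schwartz \emph{functions}. The first is a consequence of the Sobolev lemma; for the second see \cite[Appendix to V.3]{RS}.
\begin{itemize}
\item[(F1)] A vector $\varphi\in\HH$ lies in $\Sf$ if all the distributions $Q^\alpha P^\beta\varphi$ lie in $\HH$.
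\item[(F2)] The oscillator Hamiltonian $H=\frac12\sum_jR_j^2$ has $\Sf$ as a core for each of its powers, and $H^{-N-1}$ is trace class. For each $A\in\PP$ there are $c,m$ with $\|A\varphi\|\le c\|H^m\varphi\|$ on $\Sf$.
\end{itemize}

\section{Schwartz operators}\label{sec:range}

\subsection{Definition}

For $T\in\bh$ and $A,B\in\PP$ put
\[
\|T\|_{A,B}=\sup\bigl\{|\langle A^\dagger\psi|TB\varphi\rangle| \;\big|\; \psi,\varphi\in\Sf,\ \|\psi\|=\|\varphi\|=1\bigr\}.
\]
Note that $\|T\|_{A,B}=\|T^*\|_{B^\dagger,A^\dagger}$.

\begin{defn}
The space $\sop$ of \emph{Schwartz operators} consists of those $T\in\bh$ for which all $\|T\|_{A,B}$ are finite. It carries the topology given by these seminorms.
\end{defn}

In \cite{KKW} only $A=Q^\alpha P^\beta$ and $B=P^{\beta'}Q^{\alpha'}$ are used. Since either family spans $\PP$, this gives the same space and topology. The following one-sided statement is standard and also appears in \cite{KKW}.

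\begin{lem}\label{lem:onesided}
Let $T\in\bh$. Then $\Ran T\subset\Sf$ if and only if $\|T\|_{A,1}<\infty$ for all $A\in\PP$. In this case each $AT$ is bounded, with norm $\|T\|_{A,1}$, and even trace class.
\end{lem}

\begin{proof}
If the seminorms are finite, then $|\langle A^\dagger\psi|T\varphi\rangle|\le\|T\|_{A,1}\|\psi\|\|\varphi\|$ for all $\psi\in\Sf$ and $\varphi\in\HH$. So the distribution $AT\varphi$ lies in $\HH$, and $T\varphi\in\Sf$ by (F1). Conversely, if $\Ran T\subset\Sf$, then $AT$ is defined on all of $\HH$. Its graph is closed, because $\langle\psi|AT\varphi\rangle=\langle T^*A^\dagger\psi|\varphi\rangle$ for all $\psi\in\Sf$. Hence $AT$ is bounded, and its norm is $\|T\|_{A,1}$. Finally, $AT=H^{-N-1}(H^{N+1}AT)$ is trace class.
\end{proof}

\subsection{The range theorem}

It remains to pass from one-sided to two-sided bounds. The idea is that in a high power of $(ATB)^\dagger(ATB)$ all unbounded factors but the last can be grouped with a $T$ or $T^*$ on their right.

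\begin{thm}\label{thm:range}
An operator $T\in\bh$ belongs to $\sop$ if and only if $\Ran T\subset\Sf$ and $\Ran T^*\subset\Sf$. In this case
\begin{equation}\label{eq:CS}
\|T\|_{A,B}^2\le\|A^\dagger AT\|\,\|BB^\dagger T^*\|\qquad\text{for all }A,B\in\PP.
\end{equation}
The topology of $\sop$ is induced by the seminorms $\|Q^\alpha P^\beta T\|$ and $\|Q^\alpha P^\beta T^*\|$.
\end{thm}

\begin{proof}
Necessity follows from Lemma~\ref{lem:onesided}, applied to $T$ and $T^*$. Assume now that both ranges lie in $\Sf$. By the same lemma, $L=A^\dagger AT$, $M=BB^\dagger T^*$ and $B^\dagger T^*$ are bounded. The operator $Y=B^\dagger T^*A^\dagger ATB$ is symmetric on $\Sf$ and maps $\Sf$ into itself, and
\[
Y^n=(B^\dagger T^*)\,(LM)^{n-1}\,LB\qquad\text{on }\Sf.
\]
Fix a unit vector $\varphi\in\Sf$. Then $\|Y^n\varphi\|\le c\,(\|L\|\|M\|)^{n-1}$, where $c=\|B^\dagger T^*\|\,\|LB\varphi\|$ does not depend on $n$. Moreover, $\|Y^n\varphi\|^2=\langle\varphi|Y^{2n}\varphi\rangle\le\|Y^{2n}\varphi\|$. Hence, for $n=1,2,4,8,\dots$,
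\[
\|ATB\varphi\|^2=\langle\varphi|Y\varphi\rangle\le\|Y\varphi\|\le\|Y^n\varphi\|^{1/n}\le c^{1/n}\,(\|L\|\|M\|)^{1-1/n}.
\]
Letting $n\to\infty$ gives \eqref{eq:CS}, so $T\in\sop$.

The seminorms in the last statement are among the defining ones. They also suffice to bound the right hand side of \eqref{eq:CS}, since $A^\dagger A$ and $BB^\dagger$ are linear combinations of monomials $Q^\alpha P^\beta$.
\end{proof}

\begin{remark}
The proof of \eqref{eq:CS} uses only that $\PP$ is an algebra of operators on a dense invariant domain and is closed under $\dagger$. Word for word, it therefore also proves the corresponding result for Lie group representations \cite[Prop.~2.2]{DNSZ}.
\end{remark}

\section{Operator moment problems}\label{sec:moments}

By Lemma~\ref{lem:onesided}, the \emph{moments} $\tr(Q^\alpha P^\beta T)$ of a Schwartz operator exist. Following \cite{KKW}, we call $T\in\sop$ \emph{analytic} if there are $C,K>0$ such that
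\[
\bigl|\tr\bigl((R^w)^\dagger R^wT\bigr)\bigr|\le C^2K^{2|w|}(|w|!)^2\qquad\text{for all words }w.
\]
We need this only for words with one repeated letter. Since $(n!)^2\le(2n)!$, these give
\begin{equation}\label{eq:growth}
|\tr(R_j^{2n}T)|\le C^2K^{2n}(2n)!\qquad(j=1,\dots,2N;\ n\ge0).
\end{equation}

\subsection{A classical lemma}

The following fact is familiar from the completeness proof for the Hermite functions.

\begin{lem}\label{lem:classical}
Suppose that $e^{\varepsilon|x|}f\in L^1(\Rl^d)$ for some $\varepsilon>0$, and that $\int x^\gamma f(x)\,dx=0$ for all multi-indices $\gamma$. Then $f=0$ almost everywhere.
\end{lem}

\begin{proof}
For $\xi\in\Rl^d$, the function $z\mapsto\int e^{iz\,\xi\cdot x}f(x)\,dx$ is holomorphic in a strip around the real axis. All its derivatives vanish at $0$, so it vanishes at $z=1$. Thus the Fourier transform of $f$ is zero.
\end{proof}

\subsection{Uniqueness}

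\begin{thm}\label{thm:moments}
Let $T_1,T_2\in\sop$ be positive, with
\[
\tr(Q^\alpha P^\beta T_1)=\tr(Q^\alpha P^\beta T_2)\qquad\text{for all }\alpha,\beta.
\]
If $T_1$ is analytic, or merely satisfies \eqref{eq:growth}, then $T_1=T_2$.
\end{thm}

\begin{proof}
Let $T$ be either of the two operators. It satisfies \eqref{eq:growth}, since that condition involves only moments. As $T$ is positive and trace class, we have $T=\sum_k|\psi_k\rangle\langle\psi_k|$, with orthogonal, unnormalized eigenvectors $\psi_k\in\Ran T\subset\Sf$. Evaluating the trace in an eigenbasis gives
\begin{equation}\label{eq:trace}
\tr(AT)=\sum_k\langle\psi_k|A\psi_k\rangle,\qquad A\in\PP.
\end{equation}
With $\hat\psi$ the unitary Fourier transform, put
\[
G(q,p)=\sum_k\overline{\psi_k(q)}\,\hat\psi_k(p),\qquad
u=\Bigl(\sum_k|\psi_k|^2\Bigr)^{1/2},\qquad
v=\Bigl(\sum_k|\hat\psi_k|^2\Bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality, the series for $G$ is dominated by $u(q)v(p)$.

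For $t=1/(2K)$, monotone convergence together with \eqref{eq:trace} and \eqref{eq:growth} gives
\[
\int\cosh(tq_j)\,u(q)^2\,dq=\sum_{n\ge0}\frac{t^{2n}}{(2n)!}\tr(Q_j^{2n}T)\le C^2\sum_{n\ge0}4^{-n}<\infty.
\]
With $|q|=\max_j|q_j|$ we have $e^{t|q|}\le2\sum_j\cosh(tq_j)$. So $e^{t|q|/2}u\in L^2$, and multiplying by $e^{-t|q|/4}\in L^2$ shows that $e^{t|q|/4}u\in L^1$. The same holds for $v$, with $P_j$ in place of $Q_j$. Therefore $e^{t(|q|+|p|)/4}u(q)v(p)$ is integrable.

This bound allows us to insert $(P^\beta\psi_k)(q)=(2\pi)^{-N/2}\int e^{iq\cdot p}p^\beta\hat\psi_k(p)\,dp$ into \eqref{eq:trace} and to sum under the integral:
\[
\tr(Q^\alpha P^\beta T)=(2\pi)^{-N/2}\iint q^\alpha p^\beta\,e^{iq\cdot p}\,G(q,p)\,dq\,dp.
\]
Thus Lemma~\ref{lem:classical} applies to $e^{iq\cdot p}(G_1-G_2)$, where $G_i$ belongs to $T_i$, and gives $G_1=G_2$ almost everywhere. But $G$ determines $T$, since for $\eta,\varphi\in\HH$
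\[
\langle\eta|T\varphi\rangle=\sum_k\langle\hat\eta|\hat\psi_k\rangle\langle\psi_k|\varphi\rangle
=\iint\overline{\hat\eta(p)}\,G(q,p)\,\varphi(q)\,dq\,dp.\qedhere
\]
\end{proof}

\section{Tempered distributions}\label{sec:distr}

\subsection{Derivatives and polynomially bounded operators}

For $S\in\sop$ and $A,B\in\PP$, we write $ASB$ also for the bounded extension of this operator from $\Sf$. It is again a Schwartz operator, because $\|ASB\|_{A',B'}=\|S\|_{A'A,BB'}$. Thus $\partial_jS=i[R_j,S]$ defines continuous maps on $\sop$. They commute, since each $[R_i,R_j]$ is a scalar. Up to signs and numbering, the monomials $\partial^\gamma$ are the phase space derivatives $D^\gamma$ of \cite{KKW}. On the topological dual $\sopd$ one sets $(D^\gamma\Phi)(S)=(-1)^{|\gamma|}\Phi(D^\gamma S)$.

An operator $X$ is \emph{polynomially bounded} if, for some $c$ and $m$, both $X$ and $X^*$ are defined on $\dom H^m$ and satisfy $\|X\varphi\|,\|X^*\varphi\|\le c\|H^m\varphi\|$ there. Then $XS=(XH^{-m})(H^mS)$ is trace class for $S\in\sop$, and $\Phi_X(S)=\tr(XS)$ defines an element of $\sopd$.

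\subsection{Regularity theorem}

We use the seminorms $\ell_k(S)=\max_{|w|\le k}\|R^wS\|$, for which $\ell_k(S^*)=\max_{|w|\le k}\|SR^w\|$. Below, $c$ denotes varying constants independent of $S$.

\begin{lem}\label{lem:J}
The map $1-\partial_j$ has an inverse $J_j$ on $\sop$. It satisfies $(J_jS)^*=J_j(S^*)$ and $\ell_k(J_jS)\le c\,\ell_k(S)$ for each $k$.
\end{lem}

\begin{proof}
Put $S_t=e^{itR_j}Se^{-itR_j}$ and define $J_jS=\int_0^\infty e^{-t}S_t\,dt$ as a weak integral. This commutes with taking adjoints. The unitary $e^{itR_j}$ preserves $\Sf$, and conjugation by it changes each $R_i$ by a scalar of modulus at most $|t|$. So $\ell_k(S_t)\le(1+t)^k\ell_k(S)$ for $t\ge0$. Integrating matrix elements gives $\|J_jS\|_{R^w,1}\le c\,\ell_k(S)$ for $|w|\le k$. Hence $J_jS\in\sop$ by Lemma~\ref{lem:onesided} and Theorem~\ref{thm:range}, and the stated bound holds. Between vectors of $\Sf$ we have $\frac d{dt}S_t=(\partial_jS)_t=\partial_j(S_t)$, so integration by parts yields $J_j\partial_j=\partial_jJ_j=J_j-1$.
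\end{proof}

\begin{thm}\label{thm:reg}
For every $\Phi\in\sopd$ there are an integer $k\ge0$ and a closed, polynomially bounded operator $X$ such that
\[
\Phi(S)=\tr\Bigl(X\prod_{j=1}^{2N}(1-\partial_j)^kS\Bigr),\qquad S\in\sop.
\]
In particular, $\Phi$ is a finite sum $\sum_\gamma D^\gamma\Phi_{X_\gamma}$ with polynomially bounded operators $X_\gamma$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:range} there is a $k$ with $|\Phi(S)|\le c\,(\ell_k(S)+\ell_k(S^*))$. Let $J=\prod_jJ_j^k$. For $|\gamma|\le k$ we have $\partial^\gamma J=\prod_j(J_j-1)^{\gamma_j}J_j^{k-\gamma_j}$, so $\ell_k(\partial^\gamma JS)\le c\,\ell_k(S)$ by Lemma~\ref{lem:J}. Repeated use of $SR_j=R_jS+i\partial_jS$ moves any word from the right of a Schwartz operator to its left, and shows that
\[
\ell_k(S^*)\le2^k\max_{|\gamma|\le k}\ell_k(\partial^\gamma S).
\]
Applying this to $JS$ gives $\ell_k(JS)+\ell_k((JS)^*)\le c\,\ell_k(S)$. The left hand side does not change when $S$ is replaced by $S^*$. Hence $\Psi=\Phi\circ J$ satisfies
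\begin{equation}\label{eq:min}
|\Psi(S)|\le c\,\min\{\ell_k(S),\ell_k(S^*)\}.
\end{equation}

Take $S=|\varphi\rangle\langle\psi|$ with $\varphi,\psi\in\Sf$. By \eqref{eq:min} and (F2) there is an $m$ such that $|\Psi(S)|$ is bounded both by $c\|H^m\varphi\|\|\psi\|$ and by $c\|\varphi\|\|H^m\psi\|$. The Riesz lemma gives linear maps $X_0,X_0^\dagger:\Sf\to\HH$ with
\[
\Psi(|\varphi\rangle\langle\psi|)=\langle\psi|X_0\varphi\rangle=\langle X_0^\dagger\psi|\varphi\rangle,\qquad
\|X_0\varphi\|,\ \|X_0^\dagger\varphi\|\le c\|H^m\varphi\|.
\]
So $X_0$ has a closure $X$, and $X^*$ extends $X_0^\dagger$. As $\Sf$ is a core for $H^m$, the operator $X$ is polynomially bounded.

Let $(e_i)$ be an orthonormal basis contained in $\Sf$, and let $\Pi_n$ project onto the span of $e_1,\dots,e_n$. For $S\in\sop$ each $R^wS$ is compact, so $\ell_k(S-S\Pi_n)\to0$. By \eqref{eq:min},
\[
\Psi(S)=\lim_n\Psi(S\Pi_n)=\lim_n\sum_{i\le n}\langle e_i|XSe_i\rangle=\tr(XS).
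\]
Since $\Phi=\Psi\circ\prod_j(1-\partial_j)^k$, the formula follows. Expanding the product gives the last statement, with scalar multiples of $X$ as the $X_\gamma$.
\end{proof}

\begin{remark}
The proof in \cite{KKW} rests on the kernel and matrix representations of $\sopd$. It produces operators $ZA$ with $Z$ bounded and $A\in\PP$, and for these the required bound on the adjoint does not follow. For instance, if $Z=|\varphi\rangle\langle\varphi|$ with $\varphi\notin\dom Q_1$, then $(ZQ_1)^*$ is defined only on $\varphi^\perp$. The minimum in \eqref{eq:min} supplies both bounds.
\end{remark}

\section{Conclusions}

The range theorem and the uniqueness theorem each come down to the Cauchy--Schwarz inequality. In the first case it is applied to the powers of a symmetric operator, and in the second pointwise to the eigenfunctions of $T$ and their Fourier transforms. The regularity theorem then follows by smoothing. None of the three proofs requires the identification of Schwartz operators with Schwartz kernels or rapidly decreasing matrices.

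\end{document}
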